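\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{externaltheorem}{External theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title[Instability at non-minimal critical points]{A short proof of instability at non-minimal critical points of analytic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34D20; Secondary 37J25, 70H14}
\keywords{Lagrange--Dirichlet theorem, asymptotic motion, Lyapunov instability, nearest-point map, Puiseux series}

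\begin{document}
\begin{abstract}
Yuan recently proved that a critical point of a real analytic potential
which is not a local minimum is the limit of a nonconstant Newton
trajectory of zero energy, and is therefore unstable. We give a short
proof of this theorem. Finitely many nearest-point projections onto the
level sets of one Taylor polynomial produce an approximate motion, and an
energy estimate traps a true motion near it. Beyond calculus, we use only
curve selection, the Tarski--Seidenberg theorem and Puiseux's theorem.
The argument also covers arbitrary smooth kinetic energies, and smooth
potentials whose failure to have a minimum is shown by a finite jet.
\end{abstract}
\maketitle

\section{Introduction}

We give a short solution of Arnold's Problem 1971-4 \cite{Arnold} on the
converse of the Lagrange--Dirichlet theorem. The problem concerns the
equation
\begin{equation}\label{eq:newton}
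 \ddot q=-\nabla U(q),\qquad q\in\R^n,
\end{equation}
with $U$ analytic, and asks for the instability of an isolated critical
point which is not a minimum. It was settled by Yuan
\cite[Theorem~1.1]{Yuan} in the following stronger form, in which the
critical point need not be isolated.

\begin{theorem}\label{thm:main}
Let $U$ be real analytic near $0\in\R^n$, $n\ge1$, with $U(0)=0$ and
$dU(0)=0$. Suppose that $U$ takes negative values arbitrarily close to
$0$. Then every neighborhood of $0$ contains a solution $q(t)$,
$0\le t<\infty$, of \eqref{eq:newton} such that
\[
 \tfrac12|\dot q(t)|^2=-U(q(t))>0\quad(t\ge0),\qquad
 \lim_{t\to+\infty}(q(t),\dot q(t))=(0,0).
\]
The equilibrium $(0,0)$ is unstable in the sense of Lyapunov, for
positive time.
\end{theorem}

\subsection{Related work}
Kozlov and Palamodov \cite{KP} found an asymptotic motion when the
lowest homogeneous part of $U$ takes a negative value. The scheme of
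building a series solution and then a true solution near it is developed
in \cite{KF}. Analytic potentials in the plane were treated in
\cite{Pal77,Tal80}. Lyapunov's conjecture that instability holds whenever
a finite jet excludes a minimum is discussed in \cite{GA}. It was proved
for two degrees of freedom in \cite{GT}, and for Hessians of corank at
most two in \cite{FGT}. Total instability in all dimensions was announced
in \cite{Pal95}, and a proof was proposed in \cite{Bur21}. The later
papers \cite{BP,Bur25}, however, regard even Arnold's problem as open.

The only complete proof of Theorem~\ref{thm:main} known to us is Yuan's.
It corrects a curve of spherical minima by solving regularized minimum
problems. The orders of the corrections are allowed to accumulate, so the
process is continued through the countable ordinals in a Hahn field.
Matusinski's support theorem \cite{Mat} then gives a Puiseux series when
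$U$ is a polynomial. A second continuation argument and a transfer of
minima handle analytic $U$, and the realization theorem of Le Gal and
Sanz S\'anchez \cite{LS} supplies the trajectory.

We keep one central idea of \cite{Yuan}: each correction comes from a
\emph{global} minimum problem whose quadratic coefficient is matched to
the leading inertial response of that correction. Section~\ref{sec:matched}
is a version of this idea for level sets. We use no result of
\cite{Yuan}, and none of the later steps just listed.

\subsection{Construction and plan of the proof}
We parametrize curves by the value $r$ of a Taylor polynomial $P$ of
$-U$. At zero energy the speed is then $\sqrt{2r}$. Hence the
acceleration is an explicit expression in the curve which does not involve
the potential, and Newton's equation says only that it is normal to the
level set $\{P=r\}$. Normal vectors are produced by nearest-point
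projection. Sections~\ref{sec:level} and~\ref{sec:matched} use this to
build a sum $\sum a_jr^{\sigma_j}$, one monomial at a time.

The main new step is in Section~\ref{sec:accumulation}: the orders
$\sigma_j$ \emph{cannot} accumulate. If they did, new denominators would
appear infinitely often, and all but finitely many of them would give
distinct eigenvalues of one $n\times n$ matrix.

Thus order $3$ is reached in finitely many steps, and this is enough.
The nearest-point property bounds the rescaled Hessian from above by an
absolute constant, so an elementary energy estimate gives a true solution
within $O(r^3)$ of the approximate one. Section~\ref{sec:realization}
proves Theorem~\ref{thm:main} in this way. Section~\ref{sec:smooth},
which is not needed for that theorem, treats smooth potentials and
general kinetic energies.

\section{Level sets and inertia estimates}\label{sec:level}

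\subsection{Selection of nearest points}
We rely on two classical inputs.

\begin{externaltheorem}[Curve selection \cite{Loj,Hir}]
If $U$ is real analytic near $0$ and $0$ lies in the closure of
$\{U<0\}$, there is an analytic arc $\gamma$ with $\gamma(0)=0$ and
$U(\gamma(s))<0$ for small $s>0$.
\end{externaltheorem}

\begin{externaltheorem}[Tarski--Seidenberg and Puiseux; see \cite{BCR}]
A set defined by a first-order formula in real polynomial equations and
inequalities is semialgebraic. A semialgebraic function of $r$ is, for
small $r>0$, the sum of a convergent Laurent series in some $r^{1/k}$,
with finitely many negative powers.
\end{externaltheorem}

In particular, in a semialgebraic family of nonempty compact sets, the
lexicographically least point depends semialgebraically on the
parameters.

Let $\K$ be the field of germs of semialgebraic functions at $r=0^+$.
Statements about germs are meant for all sufficiently small $r>0$. Write
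$\nu(f)$ for the least exponent in the expansion of a scalar or vector
germ, with $\nu(0)=+\infty$. For real $\sigma$,
\begin{equation}\label{eq:orders}
 f=O(r^\sigma)\iff\nu(f)\ge\sigma,\qquad
 f=o(r^\sigma)\iff\nu(f)>\sigma .
\end{equation}
The operator $D=r\,d/dr$ acts termwise on $\K$, so it preserves both
estimates. Moreover $Df=o(1)$ if $f$ is bounded, and $Df/f\to\nu(f)$ if
$0\ne f\in\K$.

Along the arc given by curve selection, $U$ vanishes to finite order and
$|\gamma(s)|=O(s)$. Hence there are an integer $p\ge2$ and points $x_k$
such that
\begin{equation}\label{eq:finite}
 0\ne x_k\to0,\qquad U(x_k)\le-|x_k|^p .
\end{equation}
This is our only use of analyticity. Let $P$ be the Taylor polynomial of
$-U$ of degree $4p$, so that
\begin{equation}\label{eq:taylor}
 -\nabla U(x)=\nabla P(x)+O(|x|^{4p}).
\end{equation}
For large $k$ we have $P(x_k)\ge\frac12|x_k|^p>0=P(0)$. The closed set
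\[
 X_r=\{x\in\R^n:P(x)=r\}
\]
is therefore nonempty for small $r>0$. For $c\in\R^n$, let $\pi_r(c)$ be
the lexicographically least of the points of $X_r$ nearest to $c$. It is
semialgebraic in $(r,c)$. For $c\in\K^n$, we denote by $\pi(c)\in\K^n$
the germ $r\mapsto\pi_r(c(r))$.

Since $0\notin X_r$, we can write
\begin{equation}\label{eq:leading}
 \pi(0)=a_0r^\alpha+o(r^\alpha),\qquad 0\ne a_0\in\R^n,\qquad
 \frac1p\le\alpha\le\frac12 .
\end{equation}
The lower bound holds because $|\pi_r(0)|\le|x_k|\le(2r)^{1/p}$ at
$r=P(x_k)$. The upper bound follows from $P(x)=O(|x|^2)$.

\subsection{The normalized inertia}
A \emph{shape} is a germ $w\in\K^n$ with $w=a_0r^\alpha+o(r^\alpha)$. Put
\[
 e=e[w]=\frac{2r}{|Dw|^2},\qquad A[w]=eD^2w+\tfrac12(De)Dw .
\]
If $w$ is traversed with speed $\sqrt{2r}$, then $d/dt=\pm\sqrt e\,D$,
and $A[w]$ is the acceleration. We have
\begin{equation}\label{eq:work}
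 e=\frac{2+o(1)}{\alpha^2|a_0|^2}\,r^{1-2\alpha},\qquad
 A[w]\cdot Dw=\tfrac12D\bigl(e|Dw|^2\bigr)=r .
\end{equation}
In particular $e=O(1)$ and $e^{-1}=o(r^{-1})$.

By \eqref{eq:work}, the direction of $A[w]$ determines it. We rescale
$A[w]$ so that its leading response to a perturbation is the same in all
directions. Set
\begin{equation}\label{eq:N}
 \beta=\frac12-\alpha-\frac{De}{2e},\qquad
 N[w]=\frac{1+2\beta}{e}\,A[w],
\end{equation}
and
\[
 L=D^2+\bigl(\tfrac12-\alpha\bigr)D,\qquad
 C(\sigma)=\sigma^2+\bigl(\tfrac12-\alpha\bigr)\sigma .
\]
Then $Lr^\sigma=C(\sigma)r^\sigma$ and $C(\alpha)=\alpha/2$. Since
$\alpha\le\frac12$, the function $C$ increases strictly on $[0,\infty)$
from $C(0)=0$.

\begin{lemma}[Inertia comparison]\label{lem:inertia}
The vector $N[w]$ is a rational function of $w,Dw,D^2w$ with real
coefficients, and $N[w]=C(\alpha)a_0r^\alpha+o(r^\alpha)$. If
$h\in\K^n$ is $O(r^\sigma)$ with $\sigma>\alpha$, then
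\[
 N[w+h]=N[w]+Lh+o(r^\sigma).
\]
\end{lemma}

\begin{proof}
We have $\beta=(D^2w\cdot Dw)/|Dw|^2-\alpha$ and
$A[w]=e\,(Lw-\beta Dw)$. Thus
\[
 N[w]=Lw+\beta T,\qquad T=2Lw-(1+2\beta)Dw .
\]
Here $\beta=o(1)$, and $T=o(r^\alpha)$ because $2C(\alpha)=\alpha$.
Replacing $w$ by $w+h$ changes $\beta$ by $O(r^{\sigma-\alpha})$ and $T$
by $O(r^\sigma)$. It therefore changes $\beta T$ by $o(r^\sigma)$.
\end{proof}

\section{Matched shapes and monomial corrections}\label{sec:matched}

\begin{definition}\label{def:matched}
Let $\lambda>0$ be real. A pair $(z,y)\in\K^n\times\K^n$ is
\emph{$\lambda$-touching} if $z$ is a point of $X_r$ nearest to
$z-y/\lambda$. Equivalently, $z\in X_r$ and
\begin{equation}\label{eq:touch}
 2y\cdot(x-z)+\lambda|x-z|^2\ge0\qquad\text{for all }x\in X_r .
\end{equation}
A shape $w$ is \emph{matched at order} $\sigma\in[\alpha,\infty)$ if
there is a $C(\sigma)$-touching pair with
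\[
 z=w+o(r^\sigma),\qquad y=N[w]+o(r^\sigma).
\]
We call such a pair a \emph{witness}.
\end{definition}

Inequality \eqref{eq:touch} persists when $\lambda$ increases. By
\eqref{eq:orders}, a shape matched at order $\sigma$ is therefore matched
at all slightly larger orders.

The next lemma is a form of the familiar stability of a nearest point
when the touching ball is shrunk; compare \cite[\S4]{Fed} and the minimum
comparisons in \cite[\S\S3--4]{Yuan}.

\begin{lemma}[Stability of the projection]\label{lem:stable}
Let $w$ be matched at order $\sigma$, let $\lambda>C(\sigma)$, and let
$c\in\K^n$ satisfy $c=w-N[w]/\lambda+O(r^\sigma)$. Then
$\pi(c)=w+O(r^\sigma)$.
\end{lemma}

\begin{proof}
Take a witness $(z,y)$. Write $c=z-y/\lambda+\varepsilon$, where
$\varepsilon=O(r^\sigma)$, and put $h=\pi(c)-z$. Expanding
$|\pi(c)-c|^2\le|z-c|^2$ gives
$|h|^2+2y\cdot h/\lambda\le2\varepsilon\cdot h$. By \eqref{eq:touch},
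$2y\cdot h\ge-C(\sigma)|h|^2$. Hence
$(1-C(\sigma)/\lambda)|h|\le2|\varepsilon|$.
\end{proof}

\begin{proposition}[Successive corrections]\label{prop:corrections}
There is a finite or infinite sequence of shapes
\[
 w_j=\sum_{i=0}^ja_ir^{\sigma_i},\qquad 0\ne a_i\in\R^n,\quad
 \sigma_i\in\Q,\quad \alpha=\sigma_0<\sigma_1<\cdots,
\]
such that $w_j$ is matched at every order in $[\sigma_j,\sigma_{j+1})$.
Here $\sigma_{j+1}=+\infty$ if $w_j$ is the last term.
\end{proposition}

\begin{proof}
The shape $w_0$ is matched at order $\alpha$, with witness
$(\pi(0),C(\alpha)\pi(0))$. Suppose that $w=w_j$ is matched at order
$\sigma_j$. If it is matched at all larger orders, stop. Otherwise let
$\tau$ be the infimum of the orders $\ge\sigma_j$ at which it is not
matched. Since matching persists at slightly larger orders, $w$ is not
matched at order $\tau$. In particular $\tau>\sigma_j$. Put
\[
 \lambda=C(\tau),\qquad z=\pi\bigl(w-N[w]/\lambda\bigr),\qquad
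 y=N[w]+\lambda(z-w).
\]
The pair $(z,y)$ is $\lambda$-touching. Lemma~\ref{lem:stable} applies at
every order in $[\sigma_j,\tau)$ and gives $\nu(z-w)\ge\tau$. Equality
holds, since otherwise $(z,y)$ would be a witness for $w$ at order
$\tau$. Thus $\tau\in\Q$ and $z=w+ar^\tau+o(r^\tau)$ with $a\ne0$. By
Lemma~\ref{lem:inertia},
\[
 y=N[w]+C(\tau)ar^\tau+o(r^\tau)=N[w+ar^\tau]+o(r^\tau).
\]
So $w_{j+1}=w+ar^\tau$ is matched at order $\sigma_{j+1}=\tau$.
\end{proof}

\section{Absence of bounded accumulation}\label{sec:accumulation}

In this section we suppose that the sequence $(w_j)$ is infinite. Let
\[
 H_j=\Z+\Z\sigma_0+\dots+\Z\sigma_j .
\]
Each $H_j$ has the form $\frac1k\Z$. The following lemma adapts to
several variables the classical argument that bounds the denominators in
the Newton--Puiseux algorithm \cite[Chapter~IV]{Walker}. For versions of
that argument for scalar differential equations, see \cite{GS,Cano}.

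\begin{lemma}[Stabilization of leading forms]\label{lem:forms}
Let $f$ be a nonzero polynomial in $d$ variables with coefficients in
$\R[r]$. Let $u_j\in\K^d$ have all its exponents in $H_j$, and suppose
that
\[
 u_j=u_{j-1}+v_jr^{\sigma_j}+o(r^{\sigma_j}),\qquad v_j\in\R^d
 \quad(j\ge1).
\]
There are a nonzero real polynomial $\phi$ and numbers $\gamma_j$ such
that, for all large $j$:
\begin{enumerate}
\item[(i)] $f(u_j+r^{\sigma_j}\xi)=r^{\gamma_j}(\phi(\xi)+o(1))$,
coefficientwise as polynomials in $\xi$;
\item[(ii)] if $\sigma_j\notin H_{j-1}$, then
$v_j\cdot\nabla\phi\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\gamma_j$ and a nonzero real polynomial $\phi_j$ by
$f(u_j+r^{\sigma_j}\xi)=r^{\gamma_j}(\phi_j(\xi)+o(1))$. Then
\begin{equation}\label{eq:shift}
 f(u_{j-1}+r^{\sigma_j}\xi)
 =r^{\gamma_j}\bigl(\phi_j(\xi-v_j)+o(1)\bigr).
\end{equation}
The left side is obtained from $f(u_{j-1}+r^{\sigma_{j-1}}\xi)$ by
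multiplying the part of degree $k$ in $\xi$ by $r^{k\delta}$, where
$\delta=\sigma_j-\sigma_{j-1}>0$. Let $m$ be the lowest degree occurring
in $\phi_{j-1}$. After this multiplication, the part of degree $m$ has
order exactly $\gamma_{j-1}+m\delta$ in $r$, and all parts of higher
degree have larger order. Hence
\[
 \deg\phi_j\le m\le\deg\phi_{j-1},
\]
and if $\deg\phi_j=m$, then $\phi_j$ and $\phi_{j-1}$ have the same part
of degree $m$. The degrees are eventually constant. From then on, all
$\phi_j$ are equal to one homogeneous polynomial $\phi$, of degree $m$
say. This proves (i).

The parts of $\phi(\xi-v_j)$ of degrees $m$ and $m-1$ are $\phi$ and
$-v_j\cdot\nabla\phi$. On the left of \eqref{eq:shift}, the part of
degree $k$ has all its exponents in $k\sigma_j+H_{j-1}$. So if
$v_j\cdot\nabla\phi\not\equiv0$, both $\gamma_j-m\sigma_j$ and
$\gamma_j-(m-1)\sigma_j$ lie in $H_{j-1}$, and hence so does $\sigma_j$.
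\end{proof}

\begin{proposition}[Divergence of the orders]\label{prop:diverge}
If the sequence $(w_j)$ is infinite, then $\sigma_j\to+\infty$.
\end{proposition}

\begin{proof}
Suppose that the $\sigma_j$ are bounded. They cannot all lie in one
discrete group, so the set $J=\{j\ge1:\sigma_j\notin H_{j-1}\}$ is
infinite. Fix a real $\lambda>\sup_jC(\sigma_j)$, and put
\[
 c_j=w_j-N[w_j]/\lambda,\qquad \theta_j=1-C(\sigma_j)/\lambda .
\]
The numbers $\theta_j$ are positive and distinct. By
Lemma~\ref{lem:inertia}, the exponents of $c_j$ lie in $H_j$, and
\[
 c_j=c_{j-1}+\theta_ja_jr^{\sigma_j}+o(r^{\sigma_j}).
\]

Fix $i\in\{1,\dots,n\}$, and denote $i$-th coordinates by a superscript.
The graph of $(r,c)\mapsto\pi_r(c)^i$ is semialgebraic and has empty
interior. The product $f$ of the nonzero polynomials in a
quantifier-free description of this graph therefore vanishes on it.
Regard $f$ as a polynomial in $n+1$ variables over $\R[r]$. Then
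\begin{equation}\label{eq:relation}
 f\bigl(c,\pi(c)^i\bigr)=0\qquad\text{for all }c\in\K^n .
\end{equation}
Apply Lemma~\ref{lem:forms} with $u_j=(c_j,w_j^i)$ and
$v_j=(\theta_ja_j,a_j^i)$. It gives a nonzero polynomial $\phi(x,\zeta)$
on $\R^n\times\R$.

We claim that $\phi$ depends on $\zeta$. Fix a large $j$. For each
$x\in\R^n$, Lemma~\ref{lem:stable} gives a real $\zeta$ with
\[
 \pi(c_j+r^{\sigma_j}x)^i=w_j^i+r^{\sigma_j}(\zeta+o(1)).
\]
By \eqref{eq:relation} and part (i), $\phi(x,\zeta)=0$. If $\phi$ were
independent of $\zeta$, it would thus vanish identically. This proves the
claim.

For large $j\in J$, part (ii) gives
\[
 \theta_j\,a_j\cdot\nabla_x\phi+a_j^i\,\partial_\zeta\phi\equiv0 .
\]
Evaluate this at a fixed point where $\partial_\zeta\phi\ne0$. We obtain
$a_j^i=\theta_j\,M_i\cdot a_j$, with $M_i\in\R^n$ independent of $j$. Let
$M$ be the matrix with rows $M_1,\dots,M_n$. Then
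\[
 Ma_j=\theta_j^{-1}a_j\qquad\text{for all large }j\in J .
\]
Since $a_j\ne0$, the matrix $M$ has infinitely many eigenvalues, which is
impossible.
\end{proof}

\section{Realization by an energy estimate}\label{sec:realization}

\subsection{An approximate motion}
By Propositions~\ref{prop:corrections} and~\ref{prop:diverge}, every
$\sigma\ge\alpha$ lies in some interval $[\sigma_j,\sigma_{j+1})$, and
$w_j$ is then matched at order $\sigma$. We need only $\sigma=1$ and
$\sigma=3$.

\begin{proposition}\label{prop:approx}
There is a shape $z$ such that, with $e=e[z]$,
\begin{equation}\label{eq:approx}
 e^{-1}\bigl(\nabla P(z)-A[z]\bigr)=o(r^3),\qquad
 e^{-1}\nabla^2P(z)\preceq(2+o(1))I .
\end{equation}
\end{proposition}

\begin{proof}
For $\sigma\in\{1,3\}$, let $(z,y)=(z_\sigma,y_\sigma)$ be a witness at
order $\sigma$ for the shape $w_j$ just described. Then $z$ is a shape,
and Lemma~\ref{lem:inertia} gives
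\[
 y=N[z]+o(r^\sigma)=\tfrac12Dz+o(r^\alpha).
\]
Differentiating $P(z)=r$ gives $\nabla P(z)\cdot Dz=r$. So $X_r$ is a
smooth hypersurface near $z$, and by \eqref{eq:touch} the nonzero vector
$y$ is normal to it. Therefore
\[
 \nabla P(z)=\mu y,\qquad \mu=\frac r{y\cdot Dz}=(1+o(1))\,e[z].
\]
By \eqref{eq:work} and \eqref{eq:N}, we also have
\[
 A[z]=\mu'N[z],\qquad
 \mu'=\frac r{N[z]\cdot Dz}=\bigl(1+o(r^{\sigma-\alpha})\bigr)\mu .
\]
Subtracting gives $e[z]^{-1}(\nabla P(z)-A[z])=o(r^\sigma)$. Thus $z_3$
satisfies the first estimate.

Now take $\sigma=1$, and put $Q=\mu^{-1}\nabla^2P(z)$. The second-order
condition for the constrained minimum \eqref{eq:touch} is
\[
 Q\xi\cdot\xi\le C(1)|\xi|^2\le\tfrac32|\xi|^2\qquad(\xi\perp y).
\]
To control the remaining direction, differentiate $\nabla P(z)=\mu y$.
Since $\nu(\mu y)=1-\alpha$,
\[
 Q\,Dz=\mu^{-1}D(\mu y)=\tfrac{1-\alpha}2\,Dz+o(r^\alpha).
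\]
So the unit vector $\eta=Dz/|Dz|$ satisfies $|Q\eta|\le\frac12$. As
$\eta=y/|y|+o(1)$, every $v\in\R^n$ can be written $v=\xi+s\eta$, with
$\xi\perp y$ and $|\xi|^2+s^2=(1+o(1))|v|^2$ uniformly in $v$. Hence
\[
 Qv\cdot v\le\tfrac32|\xi|^2+|s||\xi|+\tfrac12s^2\le(2+o(1))|v|^2 .
\]
Thus $z_1$ satisfies the second estimate. The shapes $w_j$ used at orders
$1$ and $3$ differ only by terms of exponent greater than $1$, so
$z_3-z_1=o(r)$. Consequently $\nabla^2P(z_3)-\nabla^2P(z_1)=o(r)$, and by
\eqref{eq:work} the second estimate holds for $z_3$ as well.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $z$ and $e=e[z]$ as in Proposition~\ref{prop:approx}, and put
\[
 b=\frac{De}{2e}=\frac12-\alpha+o(1),\qquad B=e^{-1}\nabla^2P(z).
\]
We work on an interval $(0,r_0]$, with $r_0$ so small that the finitely
many germs used below are smooth on it. Define time by
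\[
 t(r)=\int_r^{r_0}\frac{d\rho}{\rho\sqrt{e(\rho)}} .
\]
Since $e$ is bounded, this is a decreasing diffeomorphism of $(0,r_0]$
onto $[0,\infty)$. We have $d/dt=-\sqrt e\,D$, so \eqref{eq:newton}
becomes
\[
 D^2q+bDq=-e^{-1}\nabla U(q).
\]

\emph{The equation for the error.}
For $q=z+h$, this equation reads
\begin{equation}\label{eq:error}
 D^2h+bDh=Bh+F(r,h),
\end{equation}
where
\begin{align*}
 eF={}&-(\nabla U+\nabla P)(z+h)\\
 &+\bigl(\nabla P(z+h)-\nabla P(z)-\nabla^2P(z)h\bigr)
  +\bigl(\nabla P(z)-A[z]\bigr).
\end{align*}
Let $|h|\le2r^3$. The first term is $O(r^{4p\alpha})=O(r^4)$ by
\eqref{eq:taylor} and \eqref{eq:leading}, and the second is $O(r^6)$.
Using $e^{-1}=o(r^{-1})$ for these and \eqref{eq:approx} for the third,
we get $F=o(r^3)$, uniformly in such $h$.

For each $r$, let $S$ be the lexicographically least orthogonal matrix
for which $S^TBS$ is diagonal. Its entries are bounded elements of $\K$,
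so $DS$ and $D^2S$ are $o(1)$. Write
\[
 4I-S^TBS=\Delta=\diag(d_1,\dots,d_n),\qquad d_i\in\K .
\]
By \eqref{eq:approx}, $d_i\ge1$. Hence $Dd_i/d_i\to\nu(d_i)\le0$.

\emph{A trapping region.}
Put $h=Su$ and
\[
 E=|Du|^2+\sum_id_iu_i^2\ \ge\ |Du|^2+|u|^2 .
\]
Let $\mathcal T_r$ be the compact ellipsoid of states
$(u,Du)\in\R^{2n}$ with $E\le r^6$. Uniformly on $\mathcal T_r$, equation
\eqref{eq:error} takes the form
\begin{equation}\label{eq:diagonal}
 D^2u+bDu+\Delta u=4u+o(r^3).
\end{equation}
The limit of $b$ is nonnegative. So at any point of a solution which lies
in $\mathcal T_r$,
\[
 DE=-2b|Du|^2+8\,u\cdot Du+\sum_i(Dd_i)u_i^2+o(r^6)\le4E+o(r^6).
\]
For $r_0$ small, this gives $DE\le5r^6<D(r^6)$ on $(0,r_0]$. A solution
starting in $\mathcal T_\rho$ at $r=\rho$ therefore exists, and stays in
$\mathcal T_r$, for $\rho\le r\le r_0$.

The states of these solutions at $r_0$ form a nonempty compact set
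$Y_\rho$, and $Y_{\rho'}\subset Y_\rho$ for $\rho'<\rho$. Choose a point
in all the $Y_\rho$. By uniqueness, the solution through it is defined on
$(0,r_0]$ and lies in $\mathcal T_r$ for every $r$. In particular, $h$
and $Dh$ are $O(r^3)$.

\emph{Energy and instability.}
We have found a solution $q=z+h$ of \eqref{eq:newton} on $[0,\infty)$
with
\[
 q=O(r^\alpha),\qquad |\dot q|^2=e\,|Dz+Dh|^2=(2+o(1))\,r .
\]
Thus $(q,\dot q)\to(0,0)$ as $t\to+\infty$. The energy
$\frac12|\dot q|^2+U(q)$ is constant and tends to zero, so it vanishes.
After discarding an initial time interval, $q$ lies in the prescribed
neighborhood and $\dot q$ is nowhere zero.

Finally, for $t_1>0$, the solution $t\mapsto q(t_1-t)$ starts at the
state $(q(t_1),-\dot q(t_1))$, which tends to $(0,0)$ as
$t_1\to+\infty$. At time $t_1$ it reaches the fixed nonzero state
$(q(0),-\dot q(0))$. The equilibrium is therefore unstable.
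\end{proof}

\section{Smooth potentials and general kinetic energies}\label{sec:smooth}

Condition \eqref{eq:finite} holds for any smooth $U$ whose jet of some
order $s$ excludes a minimum, meaning that no function with this jet has
a local minimum at $0$. To see this, consider $U+|x|^p$ with $p>s$ even.
The next theorem therefore contains the $C^\infty$ case of the conjecture
of Lyapunov mentioned in the introduction.

\begin{theorem}\label{thm:smooth}
Let $U$ be $C^\infty$ near $0$, with $U(0)=0$ and $dU(0)=0$, and assume
\eqref{eq:finite}. Let $G(x)$ be a $C^\infty$ positive definite symmetric
matrix. Then the conclusions of Theorem~\ref{thm:main} hold for the
Lagrangian $\frac12G(q)\dot q\cdot\dot q-U(q)$, with
$G(q)\dot q\cdot\dot q$ in place of $|\dot q|^2$.
\end{theorem}

\begin{proof}
After a linear change of variables and an increase of $p$, we may assume
$G(0)=I$. The equation of motion is
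\[
 G(q)\ddot q+\Gamma_G(q)[\dot q,\dot q]=-\nabla U(q),
\]
where $\Gamma_G$ denotes the Christoffel symbols of the first kind. Let
$g$ be the Taylor polynomial of $G$ of degree $4p$. Keep $P$, the
\emph{Euclidean} projection $\pi$ and the formulas \eqref{eq:N}, but put
\[
 e=\frac{2r}{g(w)Dw\cdot Dw},\qquad
 A[w]=g(w)\bigl(eD^2w+\tfrac12(De)Dw\bigr)+e\,\Gamma_g(w)[Dw,Dw].
\]
The leading term of $e$ is unchanged, and
$A[w]\cdot Dw=\frac12D(e\,g(w)Dw\cdot Dw)=r$.

In the proof of Lemma~\ref{lem:inertia}, we still have $\beta=o(1)$, and
$\beta$ still changes by $O(r^{\sigma-\alpha})$. The vector $N[w]$
acquires the additional term
\[
 (1+2\beta)\bigl((g(w)-I)(Lw-\beta Dw)+\Gamma_g(w)[Dw,Dw]\bigr).
\]
This term is $O(r^{2\alpha})$ and changes by $O(r^{\sigma+\alpha})$, so
the lemma remains true. Sections~\ref{sec:matched}
and~\ref{sec:accumulation} and Proposition~\ref{prop:approx} use nothing
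else about $e$, $A$ and $N$, and they apply unchanged.

With $z$, $b$, $B$ and $t(r)$ defined as before, the equation of motion
becomes
\[
 G(q)(D^2q+bDq)+\Gamma_G(q)[Dq,Dq]=-e^{-1}\nabla U(q).
\]
Let $q=z+h$, with $|h|,|Dh|\le2r^3$. Then $G(q)-g(z)$ and
$\Gamma_G(q)-\Gamma_g(z)$ are $O(r^3)$, while $Dz$ and $D^2z$ are $o(1)$.
Subtracting $e^{-1}A[z]$ gives $G(q)(D^2h+bDh)=Bh+o(r^3)$. Since
$B=o(r^{-1})$, it follows that
\[
 D^2h+bDh=g(z)^{-1}Bh+o(r^3).
\]
Let $S$ be the lexicographically least matrix with $S^Tg(z)S=I$ and
$S^TBS$ diagonal. As $g(z)\to I$, we have $S^TS\to I$. Thus $DS$ and
$D^2S$ are again $o(1)$, and $\Delta=4I-S^TBS\succeq I$. Since
$S^{-1}g(z)^{-1}=S^T$, the substitution $h=Su$ gives
\eqref{eq:diagonal} on $\mathcal T_r$. The rest of the proof of
Theorem~\ref{thm:main} applies, because the system is reversible and
conserves $\frac12G(q)\dot q\cdot\dot q+U(q)$.
\end{proof}

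\end{document}
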